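\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Failure of the theorems of Beurling and Wiman for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $n\ge2$ other than three, and for all $p>n-1$ sufficiently close to $n-1$, we construct a nonnegative $p$-subharmonic function on $\R^n$ which has a zero on every sphere about the origin and whose order is smaller than the exponent $1-(n-1)/p$ of a ray. Thus Wiman's theorem with the exponent of the ray does not extend to the $p$-Laplacian, and Beurling's projection inequality fails for it even with a multiplicative constant.
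\end{abstract}

\section{Introduction}

Beurling's projection theorem \cite{Be1933} identifies a radial slit as the weakest obstacle for subharmonic functions. For a compact subset $E$ of the closed unit disc, let $h_E$ be the upper envelope of the subharmonic functions in the disc which are at most $1$, and at most $0$ on $E$. Let $E^*=\{-|y|e_1:y\in E\}$. The theorem states that
\begin{equation}\label{proj}
h_E(x)\le h_{E^*}(|x|e_1).
\end{equation}
It solves the Milloux problem and implies Wiman's theorem: a nonnegative subharmonic function $u\not\equiv0$ in the plane with a zero on every circle about the origin has order at least $1/2$. See \cite{Ha1989}. Baernstein \cite{Ba1974} placed \eqref{proj} in a general theory of symmetrization, and versions in $\R^n$ are given in \cite{BT1976,Ok1983}.

In this paper $B_r$ is the ball of radius $r$ about $0\in\R^n$, $\sigma=|\Sp^{n-2}|$, and $|I|$ is the length of a segment $I$. We write $A_p(y)=|y|^{p-2}y$, and $\Delta_pu=\dv A_p(\nabla u)$ is the Riesz measure of a $p$-subharmonic function $u$. We put $M(r,u)=\sup_{B_r}u$. The order of $u$ is $\limsup_{r\to\infty}\log M(r,u)/\log r$. We define $h_E$ in $B_1\subset\R^n$ as above, with $p$-subharmonic functions.

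A ray has positive $p$-capacity exactly when $p>n-1$. In this range we set
\[
\alpha=1-\frac{n-1}{p},\qquad \beta=\frac{p-n+1}{p-1}.
\]
The positive $p$-harmonic function vanishing on a ray is homogeneous of degree $\alpha$. This is due to Krol' \cite{Kr1973} and Aronsson \cite{Ar1986} in the plane, and to Akman, Lewis and Vogel \cite{ALV2020} for $n\ge3$. The corresponding exponent for a line is $\beta$, see \cite{Lu2016}.

It is natural to ask whether the ray is still extremal: does \eqref{proj} hold for $p\neq2$, at least up to a constant, and does Wiman's theorem hold with $\alpha$ in place of $1/2$? The energy points to a positive answer, since spherical symmetrization decreases the $p$-capacity of condensers \cite{Sa1972}. Estimates of Milloux type with unspecified exponents follow from capacity bounds \cite{Mar1987,HKM1993}. But the proofs of \eqref{proj} use linearity. Even the nonlinear symmetrization theorem of \cite{BDFGM2021} requires an operator that is linear in the unsymmetrized variable. Other linear theorems, such as the subadditivity of harmonic measure, are known to fail \cite{LMW2005}. As far as we know, the extremality of the ray had not been decided in the literature for any $p\ne2$. We show that both questions have a negative answer.

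Our approach is to let $p$ decrease to $n-1$. In the limit, a union of segments acts as the source $\sigma\mathcal H^1$ for the $(n-1)$-Laplacian, and powers become logarithms. The ray becomes a function growing like $\frac{n-2}{n-1}\log|x|$ whose Riesz measure has mass $\sigma r$ in $B_r$. Our first result, proved in Section 2, is that the same mass can be carried with slower growth when it is placed near a spiral. Let $T_t$ be the rotation by the angle $t$ in the $x_1x_2$-plane.

\begin{thm}\label{thm1}
Let $n\ge4$. There are $\eps>0$, $0<\kappa_1<\frac{n-2}{n-1}$ and a locally Lipschitz function $\Phi$ on $\R^n\setminus\{0\}$ such that
\[
\Phi(e^tT_{\eps t}x)=\Phi(x)+\kappa_1t\qquad(t\in\R),
\]
and $\mu=\Delta_{n-1}\Phi$ is a nonnegative measure on $\R^n$ with $\mu(B_r)=\sigma r$ for all $r>0$.
\end{thm}

In Section 3 we replace $\mu$ by short radial segments and obtain the second result.

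\begin{thm}\label{thm2}
Let $n\ge4$. There are $p_0>n-1$, $\theta<1$ and a closed set $K\subset\R^n$, meeting every sphere about the origin, with the following property. For every $p\in(n-1,p_0)$ there is a continuous $p$-subharmonic function $u\ge0$ on $\R^n$ whose zero set is $K$ and whose order is at most $\theta\alpha$.
\end{thm}

In the plane the failure is much larger. The third result is proved in Section 4 by a different argument.

\begin{thm}\label{thm3}
Let $n=2$, $\gamma=21/20$ and
\[
K=\{0\}\cup\bigcup_{j\in\mathbb Z}(-1)^j[\gamma^j,\gamma^{j+1}]e_1.
\]
For all $p>1$ sufficiently close to $1$ there is a continuous $p$-subharmonic function $u\ge0$ on $\R^2$ whose zero set is $K$ and whose order is at most $(2/3)^{1/(p-1)}<\alpha$.
\end{thm}

\begin{cor}\label{cor}
For $n$, $p$ and $K$ as in Theorem \ref{thm2} or \ref{thm3}, the set $E=K\cap\bar B_1$ satisfies
\[
\limsup_{x\to0}\frac{h_E(x)}{h_{E^*}(|x|e_1)}=\infty.
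\]
\end{cor}

Our sets are disconnected, and we make no claim about continua. We do not determine the range of $p$ in which the ray fails to be extremal. In particular the case $p=n\ge3$ is not covered. Neither is dimension three, where the limiting equation is linear and the gain in Theorem \ref{thm1} vanishes.

\section{Spiral subsolutions for the $(n-1)$-Laplacian}

\subsection{Coordinates adapted to the ray}

Let $p\ge n-1$, $p>1$ and $q=p-1$. Write $x=(x_1,\rho\xi)$ with $\rho\ge0$ and $\xi\in\Sp^{n-2}$. We introduce $\ell\in\R$ and $\omega\in[0,\pi/2]$ by
\[
x_1=R\Big(\frac qp-s^2\Big),\qquad\rho=Rsc,\qquad\text{where }R=e^\ell,\ s=\sin\omega,\ c=\cos\omega.
\]
The level sets of $R$ are nested spheres surrounding $0$, and $R$ is smooth on $\R^n\setminus\{0\}$. Also $p|x|=R(q^2c^2+s^2)^{1/2}$. The ray $(-\infty,0)e_1$ is $\{c=0\}$, and $w=Rc$ is comparable to the distance from the ray. Put
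\[
\bn=(c,s\xi),\qquad\bt=(-s,c\xi),\qquad b=qc^2+s^2.
\]
Inverting the Jacobian matrix gives
\begin{equation}\label{frame}
\nabla\ell=\frac{p(c\bn+s\bt)}{Rb},\qquad
\nabla\omega=\frac{-s\bn+qc\bt}{Rb},\qquad
dx=\mathcal V\,d\ell\,d\omega\,d\xi,
\end{equation}
with $\mathcal V=(Rsc)^{n-2}R^2b/p$. Hence
\[
\varphi_0=\frac qp\,\ell+\log c\qquad\text{satisfies}\qquad\nabla\varphi_0=\frac{\bn}{w}.
\]
For the field $X=e^{q\beta\varphi_0}A_p(\nabla\varphi_0)$ we find
\begin{equation}\label{flux}
\mathcal V\,(X\cdot\nabla\ell,\ X\cdot\nabla\omega)=R^{(n-1)/p}s^{n-2}\,(c,\,-s/p),
\end{equation}
so $\dv X=0$ off the ray. If $p>n-1$, it follows that $U=e^{\beta\varphi_0}$ is $p$-harmonic there. It is homogeneous of degree $\alpha$, and it is the solution of \cite{ALV2020}. If $p=n-1$, then $\varphi_0$ itself is $p$-harmonic off the ray.

\textbf{In the rest of this section} $n\ge4$ and $p=m:=n-1$. Thus $q=n-2$. We write $A=A_m$ and $\kappa=q/m$.

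\subsection{Twisting the ray}

Let $a(y,y')=y\cdot y'+(q-1)(y\cdot\bn)(y'\cdot\bn)$. Then $DA(\nabla\varphi_0)=w^{1-q}a$, and the linearization of $\Delta_m$ at $\varphi_0$ is $Lh=\dv(w^{1-q}a\nabla h)$. By \eqref{frame},
\begin{equation}\label{aa}
a(\nabla\ell,\nabla\ell)=\frac{m^2}{R^2b},\qquad a(\nabla\ell,\nabla\omega)=0,\qquad a(\nabla\omega,\nabla\omega)=\frac q{R^2b}.
\end{equation}
Let $Z=x_1e_2-x_2e_1$ be the generator of $T_t$, and let $\xi_1=\xi\cdot e_2$. Then
\begin{equation}\label{Z}
Z\varphi_0=-\frac{\xi_1s}{mc},\qquad Z\ell=\frac{(q-1)\xi_1sc}{b}.
\end{equation}
We define
\[
G(s)=\int_0^s\frac{t^n\,dt}{1-t^2},\qquad
\eta=\ell+\zeta(\omega),\qquad
\zeta'=-\frac{m^2}{q}\,c\,s^{-n}G(s),\quad\zeta(0)=0.
\]
The function $\zeta$ is smooth in $s^2$ near $s=0$. As $c\to0$ we have $(c\,\partial_\omega)^i\zeta'=O(c\log(1/c))$ for all $i\ge0$. Therefore $\eta$ is $C^1$ on $\R^n\setminus\{0\}$, and off the ray it is smooth with
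\begin{equation}\label{sym}
w^i|D^i(Z\otimes\nabla\eta)|\le C_i\qquad(i\ge0).
\end{equation}
Moreover
\begin{equation}\label{jac}
L(\eta Z\varphi_0)=0.
\end{equation}
Indeed $L(Z\varphi_0)=0$ by rotation invariance, so \eqref{jac} amounts to $\dv((Z\varphi_0)^2w^{1-q}a\nabla\eta)=0$. By \eqref{aa} and \eqref{Z} this equation reads $m^2s^n/c+q(s^n\zeta'/c)'=0$, which holds by the choice of $\zeta$.

For small $\eps>0$ let
\[
\Psi(x)=T_{\eps\eta(x)}x,\qquad D\Psi=T_{\eps\eta}(\mathrm{Id}+\eps Z\otimes\nabla\eta),\qquad J=\det D\Psi=1+\eps Z\eta.
\]
The map $\Psi$ preserves $|x|$ and $J>0$. Since spheres are simply connected, $\Psi$ is a $C^1$ diffeomorphism of $\R^n\setminus\{0\}$. It satisfies $\Psi(e^tx)=e^tT_{\eps t}\Psi(x)$. We set
\[
\delta=\eps^2,\qquad\Omega=\{c>\delta\},\qquad[h]=\sup_\Omega\big(|h|+w|\nabla h|+w^2|D^2h|\big).
\]

\begin{lem}\label{lem:sub}
For small $\eps$ there is a function $h$ on $\bar\Omega$, homogeneous of degree zero, with $h=0$ on $\partial\Omega$ and $[h]\le C\log^2\eps$, such that the following holds. Let $\varphi=\varphi_0+\eps^2h$ in $\Omega$, and extend $\varphi$ continuously by $\kappa\log|x|+\mathrm{const}$ outside $\Omega$. Then $\Phi_\eps=\varphi\circ\Psi^{-1}$ satisfies $\Delta_m\Phi_\eps\ge0$ in $\R^n$, and
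\begin{equation}\label{small}
0<w^m(\Delta_m\Phi_\eps)\circ\Psi\le2\eps^{5/2}\qquad\text{in }\Omega.
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta^\eps$ be the $m$-Laplacian of the pull-back of the Euclidean metric by $\Psi$. This metric depends only on $\eps Z\otimes\nabla\eta$. We have $\Delta^0\varphi_0=0$, and the derivative of $\Delta^\eps\varphi_0$ at $\eps=0$ is $-L(\eta Z\varphi_0)=0$. After rescaling by $w$, the gradient of $\varphi_0$ has length one, and all derivatives of $\nabla\varphi_0$ and of the metric are bounded, by \eqref{sym}. So if $\eps[h]\le1$, Taylor's formula gives
\begin{equation}\label{taylor}
w^m\Delta^\eps(\varphi_0+\eps^2h)=\eps^2(f+w^mLh)+O\big(\eps^3(1+[h])\big)\qquad\text{in }\Omega.
\end{equation}
Here $f$ is independent of $\eps$ and $h$, is homogeneous of degree zero, and satisfies $w^i|D^if|\le C_i$.

On functions homogeneous of degree zero, $w^mL$ is an elliptic operator on the closed cap $\bar\Omega\cap\Sp^{n-1}$ with no term of order zero. Let $h$ solve
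\[
w^mLh=\eps^{1/2}-f\quad\text{in }\Omega,\qquad h=0\quad\text{on }\partial\Omega.
\]
For $k=k(\omega)$ we have $w^mLk=qc\,(cs^qk')'/(s^qb)$. Thus $w^mLk=1$ when $cs^qk'=q^{-1}\int_0^\omega s^qb\,c^{-1}d\omega$, and this $k$ has oscillation $O(\log^2\delta)$ on $\Omega$. The maximum principle gives $|h|\le C\log^2\eps$. The Schauder estimates at scale $w$, at which $\partial\Omega$ is uniformly smooth, give $[h]\le C\log^2\eps$. Now \eqref{small} follows from \eqref{taylor}.

The ratio $|x|/R$ is constant on $\partial\Omega$, so the continuous extension exists. Outside $\Psi(\bar\Omega)$ we have $\Phi_\eps=\kappa\log|x|+\mathrm{const}$, and $\Delta_m\log|x|=|x|^{-m}>0$. On $\partial\Omega$, the derivative of $\varphi$ along the normal pointing into $\Omega$ is $(1+o(1))/w$ from inside and $O(\delta/w)$ from outside. Since $A$ is monotone, $\Delta_m\Phi_\eps$ has positive surface density on $\Psi(\partial\Omega)$. Finally $|A(\nabla\Phi_\eps)|\le C_\eps|x|^{2-n}$, so there is no mass at the origin.
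\end{proof}

\subsection{Second variation of the mass}

We have $\Phi_\eps(e^tT_{\eps t}x)=\Phi_\eps(x)+\kappa t$. Consequently $\mu_\eps=\Delta_m\Phi_\eps$ is multiplied by $e^t$ under the map $e^tT_{\eps t}$, and $\mu_\eps(B_r)=V_\eps r$ for a constant $V_\eps$. To compute $V_\eps$ we test the equation with $\psi=1/R=\partial_1\varphi_0$. Translation along the ray is also what determines the exponent $\alpha$ in \cite{ALV2020}.

\begin{lem}\label{lem:var}
We have $V_\eps=\sigma\big(1-\frac12(q-1)\mathcal I\eps^2+o(\eps^2)\big)$, where, with $c^2=1-s^2$,
\[
\mathcal I=\int_0^1\Big[(qc^2-s^2)s^n+\frac{2m}q(qc^2-s^2)sG+\frac{m^2}qc^2(qc^2+3s^2)s^{-n}G^2\Big]\frac{ds}{b^2}.
\]
\end{lem}

\begin{proof}
Let $F=\{1<|x|<e\}$ and $\tilde\psi=\psi\circ\Psi^{-1}$. By the symmetry, the fluxes of $\tilde\psi A(\nabla\Phi_\eps)$ through the two boundary spheres cancel. Hence
\begin{equation}\label{test}
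\int_F\tilde\psi\,d\mu_\eps=-\int_FA(\nabla\Phi_\eps)\cdot\nabla\tilde\psi\,dx.
\end{equation}
We have $\int_F|x|^{-1}d\mu_\eps=V_\eps$. The function $|x|\psi$ is bounded, and equals $1/m+O(\delta^2)$ outside $\Omega$. By \eqref{small} and \eqref{frame}, $\mu_\eps(F\cap\Psi(\Omega))=O(\eps^{5/2}\log(1/\eps))$. So the left side of \eqref{test} is $V_\eps(1/m+O(\delta^2))+o(\eps^2)$.

On the right side, $F\setminus\Psi(\Omega)$ contributes $O(\delta^m)$. We pull the rest back by $\Psi$. The integrand is then homogeneous of degree $-n$, so we may integrate over $\Omega\cap\{0<\ell<1\}$. For any function $g$, the gradient of $g\circ\Psi^{-1}$ at $\Psi(x)$ is the image under $T_{\eps\eta}$ of
\[
\nabla g-\eps J^{-1}(Zg)\nabla\eta.
\]
By \eqref{Z}, $Z\psi=WZ\varphi_0$ with $W=m(q-1)c^2/(Rb)$. Put
\[
Y=(Z\varphi_0)\nabla\eta,\qquad\Lambda(y)=A(\nabla\varphi_0+y)\cdot(\nabla\psi+Wy).
\]
Note that $|Y|\le C/w$ and $|\nabla\psi|+W/w\le C/R^2$. The pulled-back integrand, including the Jacobian, is therefore
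\[
J\Lambda(-\eps Y/J)+\eps^2w^{1-q}a(\nabla h,\nabla\psi)+O(\eps^3\log^2\eps)\,w^{-q}R^{-2}.
\]
The middle term vanishes by \eqref{aa}, because $h$ is independent of $\ell$. The weight $w^{-q}R^{-2}$ is integrable over $\{0<\ell<1\}$. Furthermore
\[
J\Lambda(-\eps Y/J)=J\Lambda(0)-\eps D\Lambda(0)Y+\tfrac12\eps^2D^2\Lambda(0)(Y,Y)+O(\eps^3)w^{-q}R^{-2}.
\]
The terms of order $\eps$ are odd in $\xi_1$ and integrate to zero. By \eqref{flux}, $\mathcal V\Lambda(0)=-s^qc$, so $\Lambda(0)$ contributes $-\sigma/m+O(\delta^2)$. We obtain
\begin{equation}\label{V}
\frac{V_\eps}m=\frac\sigma m-\eps^2\int_{\{0<\ell<1\}}\tfrac12D^2\Lambda(0)(Y,Y)\,dx+o(\eps^2).
\end{equation}

For $y=y_\bn\bn+y_\bt\bt$ we have
\[
\tfrac12D^2A(\nabla\varphi_0)(y,y)=\tfrac12(q-1)w^{2-q}\big(a(y,y)\bn+2y_\bn y_\bt\bt\big).
\]
Since $\nabla\psi=-m(c\bn+s\bt)/(R^2b)$, adding the term $Ww^{1-q}a(y,y)$ gives
\[
\tfrac12D^2\Lambda(0)(y,y)=w^{1-q}\,\frac{m(q-1)c}{2Rb}\big(c\,a(y,y)-2s\,y_\bn y_\bt\big).
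\]
With $z=s^{-n}G$, we have $\nabla\eta=\frac m{Rb}\big(c(1+msz/q)\bn+(s-mc^2z)\bt\big)$. For $y=\nabla\eta$ this yields
\[
c\,a(y,y)-2s\,y_\bn y_\bt=\frac{m^2c}{R^2b^2}\Big[(qc^2-s^2)\Big(1+\frac{2m}qsz\Big)+\frac{m^2}qc^2(qc^2+3s^2)z^2\Big].
\]
Now use \eqref{frame}, \eqref{Z}, $\int\xi_1^2\,d\xi=\sigma/m$ and $c\,d\omega=ds$. The integral in \eqref{V} equals $\sigma(q-1)\mathcal I/(2m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{lem}\label{lem:sign}
We have
\[
(q-1)\mathcal I=-1+\frac{4m}q\int_0^1G(s)\frac{s-s^n}{1-s^2}\,ds\le-\frac{n-3}{(n-2)(n+1)}.
\]
\end{lem}

\begin{proof}
Let $\mathcal I_0,\mathcal I_1,\mathcal I_2$ be the three terms of $\mathcal I$. Here primes denote derivatives in $s$, so $G'=s^n/c^2$, and $b=q-(q-1)s^2$. Put $H=s^{-m}((q-1)c^2+2s^2)/b$. Then $H(1)=2$, and differentiation shows that
\begin{gather*}
\Big(\frac{s^{1-q}}b\Big)'=-(q-1)\frac{qc^2-s^2}{s^qb^2},\qquad\Big(\frac{c^2}b\Big)'=-\frac{2s}{b^2},\\
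H'=-m(q-1)\frac{c^2(qc^2+3s^2)}{s^nb^2}.
\end{gather*}
Integrating by parts with the first and third identities, we get
\begin{align*}
(q-1)\mathcal I_0&=-1+2m\int_0^1\frac{s^n}b\,ds,\\
(q-1)\mathcal I_2&=\frac{2m}q\int_0^1G\,(H-2)\frac{s^n}{c^2}\,ds=\frac{2m}q\int_0^1G\Big(\frac{2(s-s^n)}{c^2}-\frac{ms}b\Big)ds.
\end{align*}
Since $(q-1)(qc^2-s^2)=mb-2q$,
\[
(q-1)\mathcal I_1=\frac{2m}q\int_0^1G\Big(\frac{ms}b-\frac{2qs}{b^2}\Big)ds.
\]
The second identity gives $\int_0^12sGb^{-2}\,ds=\int_0^1s^nb^{-1}\,ds$. Adding the three expressions proves the formula.

Finally $(s-s^n)/(1-s^2)\le ms/2$ and $\int_0^1sG\,ds=1/(2(n+1))$. Hence
\[
(q-1)\mathcal I\le-1+\frac{(n-1)^2}{(n-2)(n+1)}=-\frac{n-3}{(n-2)(n+1)}.\qedhere
\]
\end{proof}

By Lemmas \ref{lem:var} and \ref{lem:sign}, we can fix $\eps>0$ with $V_\eps>\sigma$. Then $\Phi=(\sigma/V_\eps)^{1/q}\Phi_\eps$ and $\kappa_1=(\sigma/V_\eps)^{1/q}\kappa$ have the properties required in Theorem \ref{thm1}. \qed

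\section{Growth estimates off segmented sets}

We use the following known facts.
\begin{itemize}
\item[(a)] The comparison principle, the Liouville theorem and the Wiener estimate for $p$-harmonic functions \cite{HKM1993}. Also the Harnack inequality and the interior $C^{1,\tau}$ estimate \cite{HKM1993,To1984}, whose constants are uniform for $p$ in compact subsets of $(1,\infty)$.
\item[(b)] A closed set of locally finite length has zero $(n-1)$-capacity when $n\ge3$. A closed set of zero $p$-capacity is removable for locally bounded $p$-harmonic functions and for $p$-subharmonic functions locally bounded above. It carries no Riesz mass of a locally bounded $p$-subharmonic function \cite{HKM1993}.
\item[(c)] Let $u_j$ be $p$-subharmonic in $\R^n$, locally uniformly bounded above, with $\sup_{B_r}u_j\ge0$ for a fixed $r$. Then a subsequence converges a.e.\ to a $p$-subharmonic function $u\not\equiv-\infty$, and $\Delta_pu_j\to\Delta_pu$ weakly along it \cite{KM1992,TW2002}.
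\item[(d)] A $p$-subharmonic function whose Riesz measure locally satisfies $\Delta_pu(B(x,t))\le Ct^{n-1}$ is locally bounded, by the Wolff potential estimate \cite{KM1994}. It then lies in $W^{1,p}_{loc}$.
\item[(e)] A positive continuous increasing function $M$ of finite order $\varrho>0$ has P\'olya peaks. These are numbers $r_k\to\infty$ such that $M(tr_k)\le(1+o(1))t^\varrho M(r_k)$ for each $t>0$ \cite{DS1972}.
\end{itemize}

\subsection{Entire solutions and the mass of a segment}

In this subsection $n\ge2$ and $n-1<p\le n$.

\begin{Def}
Let $\lambda>1$. A set $K=\lambda K$ is segmented if it consists of $0$ and pairwise disjoint closed radial segments, and the radial projections of these segments are the intervals of a locally finite partition of $(0,\infty)$, each with ratio of endpoints less than $2$. We denote by $\mathcal U_p(K)$ the class of continuous functions $u\ge0$ on $\R^n$, $u\not\equiv0$, which vanish on $K$ and are $p$-harmonic off $K$.
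\end{Def}

A segmented set is closed, has connected complement, and meets every sphere about $0$. The functions in $\mathcal U_p(K)$ are $p$-subharmonic and positive off $K$. The class is invariant under positive multiples and under the dilations $x\mapsto\lambda^{\pm1}x$.

Add to $B_\lambda$ thin neighborhoods of the segments which meet $\bar B_\lambda$, and round the corners. This gives a smooth domain $D$ with
\[
B_\lambda\subset D\subset B_{2\lambda},\qquad\partial D\cap K=\emptyset.
\]
Suppose that $u\in\mathcal U_p(K)$ and $\max_{\partial D}u=1$. The Harnack inequality bounds $u$ on $\lambda^k\partial D$ by $C^k$ for $k\ge1$, and the maximum principle gives the same bound inside. So $u$ has finite order. Since $p>n-1$, the Wiener estimate gives a modulus of continuity for $u$ at every point of $K$, including $0$. Hence these normalized functions form a compact family. The same bounds apply to the normalized solutions in $\lambda^kD\setminus K$ which vanish on $K$ and are constant on $\lambda^k\partial D$. Letting $k\to\infty$ shows that $\mathcal U_p(K)$ is not empty.

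\begin{lem}\label{lem:mass}
Let $I$ be a segment and $N=\{\dist(x,I)<\delta\}$. Suppose that $u$ is continuous on $\bar N$, $p$-harmonic in $N\setminus I$ and zero on $I$, and that $0\le u\le t$. Then
\[
\Delta_pu(I)\le(t\beta)^{p-1}\delta^{n-1-p}\big(\sigma|I|+\beta|\Sp^{n-1}|\delta\big).
\]
\end{lem}

\begin{proof}
Let $v$ be $p$-harmonic in $N\setminus I$, with $v=0$ on $I$ and $v=1$ on $\partial N$. Let $t'>t$. By comparison $u\le tv$, so $\chi=\min\{1,(t'v-u)/(t'-t)\}$ vanishes on $I$ and equals $1$ on $\partial N$. Thus
\[
\Delta_p(t'v)(I)-\Delta_pu(I)=\int_N\big(A_p(t'\nabla v)-A_p(\nabla u)\big)\cdot\nabla\chi\ge0.
\]
Here we may first shrink $N$ slightly, so that $u\in W^{1,p}(N)$. Next, $\Delta_pv(I)=\int_N|\nabla v|^p$, which is at most the energy of $(\dist(x,I)/\delta)^\beta$. Since $(\beta-1)p+n-2=\beta-1$, this energy is
\[
\beta^p\delta^{-p\beta}\Big(\sigma|I|\int_0^\delta\rho^{\beta-1}d\rho+|\Sp^{n-1}|\int_0^\delta\rho^\beta d\rho\Big).
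\]
Use $(p-1)\beta=p-n+1$ and let $t'\downarrow t$.
\end{proof}

\subsection{The limit as $p$ decreases to $n-1$}

Let $n\ge4$ and $m=n-1$. Take $\Phi,\mu,\eps,\kappa_1$ from Theorem \ref{thm1}, and fix
\[
\lambda=e^{2\pi/\eps},\qquad\kappa_1<\kappa_2<\kappa=\frac{n-2}{n-1}.
\]

\begin{lem}\label{lem:limit}
Let $K$ be segmented. Suppose that there are $p_i\downarrow m$ and $u_i\in\mathcal U_{p_i}(K)$ of order $\varrho_i\ge\kappa_2\beta_i$, where $\beta_i=\beta(p_i)$. Then there is an $m$-subharmonic function $\phi$ in $\R^n$ with
\begin{equation}\label{phi}
\phi\le\kappa_2\log|x|,\qquad\sup_{B_{2\lambda}}\phi\ge0,
\end{equation}
whose Riesz measure is carried by the segments $I$ of $K$ and satisfies $\Delta_m\phi(I)\le\sigma|I|$.
\end{lem}

\begin{proof}
We first show that $\varrho_i\to0$. Any sequence $v_i\in\mathcal U_{p_i}(K)$ with $\max_{\partial D}v_i=1$ is bounded on bounded sets. By (a), a subsequence converges off $K$ to a nonnegative $m$-harmonic function. By (b) and the Liouville theorem the limit is the constant $1$. So $\max_{\lambda\partial D}v/\max_{\partial D}v\to1$ uniformly over $v\in\mathcal U_{p_i}(K)$. Applying this to the dilates of $u_i$ gives $\varrho_i\to0$.

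Fix $i$. Write the P\'olya peaks of $M(r,u_i)$ as $r_k=\lambda^{l_k}t_k$, with $l_k\in\mathbb Z$ and $1\le t_k<\lambda$. A subsequence of the functions $t_k^{\varrho_i}u_i(\lambda^{l_k}x)/M(r_k,u_i)$ converges to some $v_i\in\mathcal U_{p_i}(K)$ with
\[
v_i\le|x|^{\varrho_i},\qquad\max_{\partial D}v_i\ge1.
\]
Put $\phi_i=\kappa_2(v_i-1)/\varrho_i$. Then
\[
\phi_i\le\kappa_2\frac{|x|^{\varrho_i}-1}{\varrho_i}\longrightarrow\kappa_2\log|x|,\qquad\max_{\partial D}\phi_i\ge0.
\]
The Harnack inequality, applied to $C-\phi_i$ in large balls, shows that the $\phi_i$ are locally uniformly bounded off $K$. A subsequence converges in $C^1_{loc}(\R^n\setminus K)$ to an $m$-harmonic function $\phi$. By (b), $\phi$ extends to an $m$-subharmonic function in $\R^n$, and it satisfies \eqref{phi}.

Let $\delta_I=\delta_0\dist(0,I)$, with $\delta_0$ so small that the $\delta_I$-neighborhoods of the segments are disjoint. On any fixed bounded set, $v_i^{p_i-1}\le1+o(1)$. Since $\kappa_2\beta_i/\varrho_i\le1$, Lemma \ref{lem:mass} gives, for the segments in that set,
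\begin{equation}\label{massI}
\Delta_{p_i}\phi_i(I)\le(1+o(1))\,\delta_I^{m-p_i}\big(\sigma|I|+C\beta_i\delta_I\big).
\end{equation}
The mass inside a closed hypersurface which avoids $K$ is the flux through it, and fluxes converge. Hence $\Delta_m\phi(I)\le\sigma|I|$. By (b), $\Delta_{p_i}\phi_i$ has no mass at $0$. Summing \eqref{massI} over the segments in $\lambda^{-k}D$ and letting $i\to\infty$, we get $\Delta_m\phi(\lambda^{-k}D)\le C\lambda^{-k}$. So $\Delta_m\phi$ has no mass at $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We approximate $\mu$ by segmented sets. The replacement of many small obstacles by a measure goes back to the theory of perforated domains, see \cite{CM1982}. By the symmetry of $\Phi$ and the identity $\mu(B_r)=\sigma r$, there is a probability measure $\pi$ on $\Sp^{n-1}$ such that
\[
\int g\,d\mu=\sigma\int_0^\infty\!\!\int_{\Sp^{n-1}}g(rT_{\eps\log r}e)\,d\pi(e)\,dr.
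\]
Let $\pi_j=N_j^{-1}\sum_{i=1}^{N_j}\delta_{e_{ij}}$ converge weakly to $\pi$, with $N_j\to\infty$. Divide $[1,\lambda]$ into $j$ equal intervals, and each of these into $N_j$ equal parts. Over the $i$-th part of the interval with left endpoint $r$, place a radial segment in the direction $T_{\eps\log r}e_{ij}$. Perturb the directions slightly, so that consecutive segments are disjoint, also after dilation by $\lambda$. Let $K_j$ consist of $0$ and the dilates of these segments by all powers of $\lambda$.

For large $j$ the set $K_j$ is segmented. Since $T_{\eps\log\lambda}$ is the identity, $\sigma\mathcal H^1\lfloor K_j\to\mu$ weakly. The lengths of the segments in any bounded set tend to zero uniformly.

We claim that for some $j$ the conclusion of Lemma \ref{lem:limit} fails for $K_j$. Otherwise let $\phi_j$ be the corresponding functions. By (c), a subsequence converges to an $m$-subharmonic function $\phi\not\equiv-\infty$ with
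\[
\phi\le\kappa_2\log|x|,\qquad\Delta_m\phi\le\mu.
\]
Since $\Phi$ is locally Lipschitz, $\mu(B(x,t))\le Ct^{n-1}$ locally in $\R^n\setminus\{0\}$. By (d), $\phi$ is locally bounded and lies in $W^{1,m}_{loc}$ there. As $\Phi-\kappa_1\log|x|$ is bounded and $\kappa_1<\kappa_2$, we have $\Phi-\phi\to+\infty$ at the origin.

Choose $k$ larger than the supremum of $\Phi-\phi$ on $\{1/2\le|x|\le1\}$, and put $\chi=\min\{1,(\Phi-\phi-k)_+\}$ in $B_1$. This function lies in $W^{1,m}(B_1)$, equals $1$ near $0$ and vanishes near $\partial B_1$. Since $\Delta_m\Phi-\Delta_m\phi\ge0$,
\[
\int_{B_1}\big(A_m(\nabla\Phi)-A_m(\nabla\phi)\big)\cdot\nabla\chi\le0.
\]
The integrand is positive wherever $\nabla\chi\ne0$. So $\chi$ is constant, which is absurd. This proves the claim.

Fix such a $j$ and let $K=K_j$. By Lemma \ref{lem:limit}, there is $p_0\in(n-1,n)$ such that, for $n-1<p<p_0$, every $u\in\mathcal U_p(K)$ has order less than $\kappa_2\beta$. Since $\alpha=\beta(p-1)/p\ge\kappa\beta$, the theorem follows with $\theta=\kappa_2/\kappa$. \qed

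\section{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}

The set $K$ of Theorem \ref{thm3} is segmented, with $\lambda=\gamma^2$. Let $I_j$ be its segments, and take $D$ as in Section 3.1. We use two more known facts. The critical points of a nonconstant planar $p$-harmonic function are isolated \cite{Ma1988}, and the function is smooth elsewhere. Also, a positive $p$-harmonic function $v$ in $B(x,r)$ satisfies
\begin{equation}\label{grad}
|\nabla\log v(x)|\le\frac C{(p-1)r},
\end{equation}
with $C$ independent of $p\in(1,2]$ \cite[Theorem 1.1]{KN2009}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Put
\[
\Gamma=2\Big(\frac85\Big)^{1/(p-1)},\qquad l=\Big\lfloor\frac\Gamma{4\log\lambda}\Big\rfloor.
\]
Let $v$ be $p$-harmonic in $\lambda^lD\setminus K$, with $v=0$ on $K$ and $v=1$ on $\lambda^l\partial D$. Fix $\delta_0\le10^{-4}$ so small that the $\delta_0\gamma^j$-neighborhoods of the $I_j$ are disjoint and avoid all the sets $\lambda^k\partial D$. Here $\beta=1$ and $\sigma=2$. For $p$ near $1$, Lemma \ref{lem:mass} gives
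\[
\Delta_pv(I_j)\le2.1\,(\gamma-1)\gamma^{j(2-p)}\qquad(I_j\subset\lambda^lD).
\]

For $0<t<1$ let $E_t$ be the component of $\{v<t\}$ containing $0$, and let $d(t)$ be its diameter. Each $I_j$ either lies in $E_t$ or avoids it. Let $[-x_-,x_+]$ be the smallest interval containing the intersection of $E_t$ with the axis. The segments on either side of $0$ have indices of one parity. So, for $p$ near $1$,
\[
\Delta_pv(E_t)\le\frac{2.1\,(\gamma-1)}{1-\gamma^{-2(2-p)}}\big(x_+^{2-p}+x_-^{2-p}\big)\le\frac54\,d(t)^{2-p},
\]
because the fraction is less than $1.13$ at $p=1$ and $x_++x_-\le d(t)$.

For almost every $t$ the boundary $\partial E_t$ is smooth. Its length is at least $2d(t)$, and $\int_{\partial E_t}|\nabla v|^{p-1}=\Delta_pv(E_t)$. The coarea formula and H\"older's inequality give, for the area $|E_t|$,
\[
\frac d{dt}|E_t|\ge\int_{\partial E_t}\frac1{|\nabla v|}\ge\frac{(2d(t))^{p/(p-1)}}{\big(\frac54d(t)^{2-p}\big)^{1/(p-1)}}=\Gamma d(t)^2\ge\Gamma|E_t|.
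\]
Since $|E_t|$ and $d(t)$ are increasing,
\[
\frac\Gamma4\,d(1/4)^2\le|E_{1/2}|\le e^{-\Gamma/2}|\lambda^lD|\le|D|.
\]
Thus $E_{1/4}\subset B_1\subset D$ for $p$ near $1$. The maximum principle gives $\max_{\partial D}v\ge1/4$, and \eqref{grad} then gives $\min_{\partial D}v\ge e^{-C/(p-1)}$.

Now let $u\in\mathcal U_p(K)$ and $m_k=\min_{\lambda^k\partial D}u$. By comparison $u\ge m_lv$ in $\lambda^lD$, so $m_l\le e^{C/(p-1)}m_0$. The same holds for all dilates of $u$, that is, $m_{k+l}\le e^{C/(p-1)}m_k$. By the Harnack inequality $M(\lambda^k,u)\le C_pm_k$. Therefore the order of $u$ is at most
\[
\frac C{(p-1)\,l\log\lambda}\le\frac{C'}{p-1}\Big(\frac58\Big)^{1/(p-1)}\le\Big(\frac23\Big)^{1/(p-1)}
\]
for $p$ near $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u$ be the function in Theorem \ref{thm2} or \ref{thm3}, and choose $\alpha'$ strictly between its order and $\alpha$. Fix $x_0\notin K$. Since $K=\lambda K$, the function $u(\lambda^kx)/M(\lambda^k,u)$ is admissible for $h_E$. Hence, for large $k$,
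\[
h_E(\lambda^{-k}x_0)\ge u(x_0)\lambda^{-k\alpha'}.
\]
As $E^*=[-1,0]e_1$, it remains to prove that $h_{E^*}(x)\le C|x|^\alpha$ in $B_{1/2}$.

We first show that $h_{E^*}\le C\rho^\beta$ near $-e_1/2$. For $n=2$ this is the usual barrier estimate on each side of a flat boundary. For $n\ge4$ choose $\beta<\tau<1$ and $|y+1/2|<1/10$, and put $g=\rho^\beta-\rho^\tau+(x_1-y)^2$. For $|x_1-y|<1/4$ and small $\rho>0$,
\[
|\nabla g|^{2-p}\Delta_pg=-(p-1)\tau(\tau-\beta)\rho^{\tau-2}+O(\rho^{-\beta})<0.
\]
On the boundary of a thin cylinder $\{\rho<\rho_0,\ |x_1-y|<1/4\}$, $g$ is bounded below by a positive constant, and $g\ge0$ on the axis. So every function admissible for $h_{E^*}$ is at most $Cg$ in this cylinder. Taking $y=x_1$ gives the asserted bound.

The function $U$ of Section 2.1 is positive off the ray and comparable to $\rho^\beta$ near $-e_1/2$. Hence every admissible function is at most $CU$ on $\partial B_{1/2}$. By comparison $h_{E^*}\le CU\le C|x|^\alpha$ in $B_{1/2}$.
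\end{proof}

\begin{thebibliography}{BDFGM2021}
\bibitem[ALV2020]{ALV2020} Akman, M., Lewis, J. and Vogel, A.: Note on an eigenvalue problem with applications to a Minkowski type regularity problem in $\R^n$. Calc. Var. Partial Differential Equations 59 (2020). arXiv:1906.01576

\bibitem[Ar1986]{Ar1986} Aronsson, G.: Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$. Manuscripta Math. 56 (1986), 135--158

\bibitem[Ba1974]{Ba1974} Baernstein II, A.: Integral means, univalent functions and circular symmetrization. Acta Math. 133 (1974), 139--169

\bibitem[BT1976]{BT1976} Baernstein II, A. and Taylor, B.A.: Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space. Duke Math. J. 43 (1976), 245--268

\bibitem[Be1933]{Be1933} Beurling, A.: \'Etudes sur un probl\`eme de majoration. Thesis, Uppsala (1933)

\bibitem[BDFGM2021]{BDFGM2021} Brock, F., D\'iaz, J.I., Ferone, A., G\'omez-Castro, D. and Mercaldo, A.: Steiner symmetrization for anisotropic quasilinear equations via partial discretization. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021). arXiv:1912.02080

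\bibitem[CM1982]{CM1982} Cioranescu, D. and Murat, F.: Un terme \'etrange venu d'ailleurs. Coll\`ege de France Seminar, vol. II, Pitman (1982), 98--138

\bibitem[DS1972]{DS1972} Drasin, D. and Shea, D.F.: P\'olya peaks and the oscillation of positive functions. Proc. Amer. Math. Soc. 34 (1972), 403--411

\bibitem[Ha1989]{Ha1989} Hayman, W.K.: Subharmonic Functions, vol. 2. Academic Press, London (1989)

\bibitem[HKM1993]{HKM1993} Heinonen, J., Kilpel\"ainen, T. and Martio, O.: Nonlinear Potential Theory of Degenerate Elliptic Equations. Oxford Univ. Press, Oxford (1993)

\bibitem[KM1992]{KM1992} Kilpel\"ainen, T. and Mal\'y, J.: Degenerate elliptic equations with measure data and nonlinear potentials. Ann. Scuola Norm. Sup. Pisa Cl. Sci. 19 (1992), 591--613

\bibitem[KM1994]{KM1994} Kilpel\"ainen, T. and Mal\'y, J.: The Wiener test and potential estimates for quasilinear elliptic equations. Acta Math. 172 (1994), 137--161

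\bibitem[KN2009]{KN2009} Kotschwar, B. and Ni, L.: Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an entropy formula. Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 1--36

\bibitem[Kr1973]{Kr1973} Krol', I.N.: The behavior of the solutions of a certain quasilinear equation near zero cusps of the boundary. Trudy Mat. Inst. Steklov. 125 (1973), 140--146

\bibitem[LMW2005]{LMW2005} Llorente, J.G., Manfredi, J.J. and Wu, J.-M.: $p$-harmonic measure is not additive on null sets. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 357--373

\bibitem[Lu2016]{Lu2016} Lundstr\"om, N.L.P.: Phragm\'en--Lindel\"of theorems and $p$-harmonic measures for sets near low-dimensional hyperplanes. Potential Anal. 44 (2016). arXiv:1503.05382

\bibitem[Ma1988]{Ma1988} Manfredi, J.J.: $p$-harmonic functions in the plane. Proc. Amer. Math. Soc. 103 (1988), 473--479

\bibitem[Mar1987]{Mar1987} Martio, O.: $F$-harmonic measures, quasihyperbolic distance and Milloux's problem. Ann. Acad. Sci. Fenn. Ser. A I Math. 12 (1987), 151--162

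\bibitem[Ok1983]{Ok1983} {\O}ksendal, B.: Projection estimates for harmonic measure. Ark. Mat. 21 (1983), 191--203

\bibitem[Sa1972]{Sa1972} Sarvas, J.: Symmetrization of condensers in $n$-space. Ann. Acad. Sci. Fenn. Ser. A I 522 (1972)

\bibitem[To1984]{To1984} Tolksdorf, P.: Regularity for a more general class of quasilinear elliptic equations. J. Differential Equations 51 (1984), 126--150

\bibitem[TW2002]{TW2002} Trudinger, N.S. and Wang, X.-J.: On the weak continuity of elliptic operators and applications to potential theory. Amer. J. Math. 124 (2002), 369--410
\end{thebibliography}
\end{document}
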